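\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
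\newcommand{\Mot}{\operatorname{Mot}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Motivic Chern classes and slope subalgebras]{Motivic Chern classes, stable envelope axioms and slope subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a connected reductive group act on a smooth affine variety. Equivariant motivic Chern classes satisfy two axioms of $K$-theoretic stable envelopes: a support condition and a bound on Newton polytopes. We prove the converse, for every rational slope and with no assumption on the orbits. A class satisfying these two axioms is a $\Q(y)$-linear combination of twisted motivic Chern classes. It follows that, for an arbitrary quiver, every slope subalgebra of the $K$-theoretic Hall algebra in its shuffle form is spanned by such classes. At slope zero it is a quotient of the motivic Hall algebra.
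\end{abstract}
\maketitle

\section{Introduction}

Two constructions attach classes in equivariant $K$-theory to a group action on a smooth variety $M$. The motivic Chern class $mC(Z\to M)$ of \cite{BSY,FRW,AMSS} is defined for every equivariant map and is additive in $Z$. The stable envelope of \cite{OS} lives on $T^*M$ and is defined by three axioms. They bound its support, bound the Newton polytopes of its restrictions to fixed loci, and fix a normalization. The second bound depends on a rational parameter, the slope.

Suitable motivic Chern classes are known to satisfy these axioms. This was shown for flag varieties in \cite{AMSS,FRW} and for certain actions with finitely many orbits in \cite{FRW}. Koncki \cite{Kon} proved it for Bia{\l}ynicki-Birula cells under a local product condition. Koncki and Weber \cite{KW} reached all slopes by twisting the motivic Chern class. In each case there are finitely many orbits or cells, and the two families are matched one by one using uniqueness.

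The representation space of a quiver is different, because its orbits usually have moduli. There is then no finite list of strata and no normalization to start from. The classes which satisfy the remaining two axioms are nevertheless central objects. They form the slope subalgebras of the quantum loop group of the quiver, along which its $R$-matrix factorizes \cite{Neg2}. We prove that these two axioms already force a class to be motivic.

\begin{thmA}
Let a connected reductive group $G$ act on a smooth affine variety $M$, and let $s$ be a rational character of $G$. A class $a\in K^G(M)\otimes\Q(y)$ is a linear combination of twisted motivic Chern classes of slope $s$ if and only if
\begin{enumerate}[{\bf a)}]
\item as a class on $T^*M$, it is supported on the zero fibre of the moment map;
\item for every cocharacter $\sigma$ and every component $F$ of $M^\sigma$, the $\sigma$-weights of $a_{|F}$ lie in the Newton segment of $eu(F\subset M)$ translated by $\la s,\sigma\ra$.
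\end{enumerate}
For $s=0$ these classes are exactly the linear combinations of the ordinary classes $mC^G(Z\to M)$.
\end{thmA}

The twisted classes are eigenspaces of motivic Chern classes for finite covers of $G$ (definition \ref{df:mot}). Theorem \ref{thm:main} also allows an auxiliary torus of parameters. Theorem \ref{thm:dec} decomposes the space of all classes satisfying {\bf a)} into pieces induced from twisted motivic classes of Levi subgroups. For quivers we obtain the following.

\begin{thmB}
Let $Q$ be any finite quiver and let $\cA$ be the image of its preprojective $K$-theoretic Hall algebra in the shuffle algebra over $\Q(y)$, equivariant for any torus rescaling the arrows. For every rational slope $m$, the slope subalgebra $\cB_m\subset\cA$ is spanned by the twisted motivic Chern classes of slope $m$. For the trivial torus, the motivic Chern class is a surjective algebra homomorphism from the motivic Hall algebra of $Q$ onto $\cB_0$.
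\end{thmB}

Maps from constructible to coherent convolution algebras go back to Tanisaki \cite{Tan}. For quivers they were studied by Rim\'anyi \cite{Rim}, who computed motivic Chern classes of Dynkin orbits in the $K$-theoretic Hall algebra, and by Hennecart \cite{Hen}, who used characteristic cycles. For the Jordan quiver, Ma \cite{Ma} related the Hodge filtration of cuspidal modules to generators of the elliptic Hall algebra. The new statement in theorem B is that the whole slope subalgebra is obtained, for every quiver and slope. P\u{a}durariu and Toda \cite{PT} proposed categories defined by weight bounds like {\bf b)} as classical limits of categories of $D$-modules. Theorem A can be read as a $K$-theoretic form of this picture.

The proof has two parts. First we show that every class satisfying {\bf a)} is a sum of classes induced from motivic classes of a Borel subgroup, with uncontrolled slopes (section \ref{s:comp}). Then we move these slopes towards $s$ (section \ref{s:slope}). Each wall that is crossed contributes another motivic class. When the distance to $s$ cannot be decreased, what remains is induced from a fixed locus, and such a term violates {\bf b)} unless it is zero.

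Induction on the size of a weight is borrowed from the theory of semiorthogonal decompositions of quotient stacks \cite{HL,SVdB,BPT}. Varying a twist and recording the jumps is the method of \cite{KW} and of Davis and Vilonen \cite{DV}. Our main additional tool is a cancellation in the Grothendieck group of varieties (proposition \ref{pro:key}), similar in spirit to the integral identity of \cite{KS}. The argument divides by polynomials in $y$, so it gives no statement over $\Z[y^{\pm1}]$. We also do not determine the kernel in theorem B.

\section{Tools}

Varieties are complex, reduced and quasi-projective, and groups are linear algebraic. We write $\X(\Gamma)$ for the character group of $\Gamma$, in additive notation, and $e^\chi$ for the one dimensional representation with character $\chi$.

Throughout, $G=G_0\times T$, where $G_0$ is connected reductive and $T$ is a torus of parameters, possibly trivial. We fix a maximal torus $A=A_0\times T$ and a Borel subgroup $B\supset A$, whose roots are called positive. The Weyl group is $W$. Finally, $M$ is a smooth affine $G$-variety.

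\subsection{Equivariant $K$-theory}
We refer to \cite{CG}. For a smooth $\Gamma$-variety $X$ put $\KK^\Gamma(X)=K^\Gamma(X)\otimes\Q(y)$. All linear spans are taken over $\Q(y)$. We write $\lambda_y(E)=\sum y^k\Lambda^kE$. Restriction identifies $\KK^B(X)$ with $\KK^A(X)$. For a connected reductive group, restriction to a maximal torus is injective.

Let $P\subset P'$ be parabolic subgroups of a reductive group, and let $X$ be a $P'$-variety. A class $a\in\KK^P(X)$ corresponds to a class $\tilde a\in\KK^{P'}(P'\times_PX)$. Using the action map $\pi:P'\times_PX\to X$ we put
$$\Ind_P^{P'}a=\pi_*\big(\lambda_y(\Omega^1_\pi)\otimes\tilde a\big).$$
This operation is transitive. If $a$ is the restriction of a $P'$-equivariant class, then
\begin{equation}\label{eq:indres}
\Ind_P^{P'}a=\chi_y(P'/P)\,a,\qquad \chi_y(P'/P)=\sum_k b_{2k}(P'/P)(-y)^k\neq0 .
\end{equation}

\subsection{BB-decomposition}\label{ss:BB}
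Let a cocharacter $\sigma$ act on a smooth variety $X$. Denote by $X^+$ the set of points for which $\ell(x)=\lim_{t\to0}\sigma(t)x$ exists. Let $n^+$ be the locally constant function on $X^\sigma$ which counts positive tangent weights. Over each component of $X^\sigma$ the map $\ell$ is a bundle of affine spaces of dimension $n^+$ \cite{BB}. Filtering the graded algebra $\ell_*\cO$ by the degrees of its generators, we see that $\ell$ is a composition of torsors under vector bundles. This factorization is equivariant for the centralizer of $\sigma$.

Let $\sigma$ be a cocharacter of $A_0$, with centralizer $L\subset G$ and attracting parabolic subgroup $P$. Since $M$ is affine, $i:M^+\to M$ is a closed embedding of a smooth $P$-variety. We define
\begin{equation}\label{eq:hall}
\Ind_\sigma:\KK^L(M^\sigma)\to\KK^G(M),\qquad
\Ind_\sigma b=\Ind_P^G\,i_*\big(\lambda_y(\Omega^1_\ell)\otimes\ell^*b\big).
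\end{equation}

\subsection{Newton polytopes}\label{ss:N}
Let a diagonalizable group act on a smooth variety $X$ and let $\sigma$ be a cocharacter. The equivariant $K$-theory of $X^\sigma$ is graded by $\sigma$-weights. The Euler class $eu(X^\sigma\subset X)$ is $\lambda_{-1}$ of the conormal bundle. Its lowest term is invertible, and its weight is minus the sum of the positive tangent weights. So for a class $a$ on $X$ we can expand
$$a^\sigma=\frac{a_{|X^\sigma}}{eu(X^\sigma\subset X)}$$
as a series in increasing weights. Let $\ord_\sigma a$ be the lowest weight which occurs, with $\ord_\sigma a=\infty$ if $a^\sigma=0$.

The elements $1-e^\psi$ with $\la\psi,\sigma\ra\ne0$ are invertible among such series. Hence the localization theorem \cite{Th} gives
\begin{equation}\label{eq:loc}
(p_*a)^\sigma=p_*(a^\sigma)
\end{equation}
for every proper equivariant map $p$ of smooth varieties.

\section{The axioms}

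Let $\C^*$ scale the fibres of $T^*M$ with character $h$ and put $y=-h$. Pullback identifies $\KK^G(M)$ with $K^{G\times\C^*}(T^*M)\otimes_{\Z[h^{\pm1}]}\Q(y)$. Let $\mu_\Gamma$ be the moment map on $T^*M$ of a subgroup $\Gamma\subset G$. We use the notation $K'$ for the Grothendieck group of coherent sheaves.

\begin{df}\label{df:ax}
Let $s\in\X(G_0)_\Q$. Consider the following conditions on $a\in\KK^G(M)$.
\begin{enumerate}[{\bf a)}]
\item The class $a$ lies in the span of the image of $K'^{\,G\times\C^*}(\mu_G^{-1}(0))$.
\item We have $\ord_\sigma a\ge\la s,\sigma\ra$ for every cocharacter $\sigma$ of $A_0$.
\end{enumerate}
Let $\cK(M)$ be the space of classes satisfying {\bf a)}, and let $\cW_s(M)$ be the space of classes satisfying both conditions.
\end{df}

\begin{rem}\label{rem:ax}
Condition {\bf b)} for $\sigma$ and $-\sigma$ is the containment of segments in theorem A. In condition {\bf a)} one may replace $\mu_G$ by $\mu_{G_0}$. Indeed, the Koszul complex of $\mu_T$ has the invertible class $(1+y^{-1})^{\dim T}$.
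\end{rem}

\section{Motivic Chern classes}

Let $X$ be a smooth $\Gamma$-variety. The motivic Chern class $mC^\Gamma(Z)=mC^\Gamma(Z\to X)\in K^\Gamma(X)[y]$ is additive in $Z$, commutes with proper pushforward, and equals $\lambda_y(\Omega^1_X)$ for $Z=X$ (see \cite[section 2]{FRW} and \cite[section 4]{AMSS}).

A \emph{triple} $(Y,D,\cM)$ over $X$ consists of the following data:
\begin{itemize}
\item a smooth $\Gamma$-variety $Y$ with a proper equivariant map $p:Y\to X$;
\item a simple normal crossing divisor $D=\sum D_i$, where each $D_i$ is smooth and $\Gamma$ permutes its components transitively;
\item an equivariant line bundle $\cM$.
\end{itemize}
Its class is
$$[Y,D,\cM]=p_*\big(\lambda_y(\Omega^1_Y(\log D))\otimes\cM\big).$$
Write $[D_i,\cM]$ for the class of $D_i$ with the restrictions of $D-D_i$ and $\cM$. The residue and restriction sequences give
\begin{align}
[Y,D,\cM]&=[Y,D,\cM(-D_i)]+(1+y)[D_i,\cM],\label{eq:res}\\
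[Y,D-D_i,\cM]&=[Y,D,\cM(-D_i)]+[D_i,\cM].\label{eq:restr}
\end{align}
By equivariant completion and resolution, every smooth $Z$ over $X$ has the form $Y\setminus D$. We call $(Y,D)$ a \emph{completion} of $Z$. By \eqref{eq:restr} we have $mC^\Gamma(Z)=[Y,D,\cO(-D)]$.

\subsection{Twisted classes}
Let $\Gamma$ be connected and $\chi\in\X(\Gamma)_\Q$. A \emph{cover} of $\Gamma$ is a surjection $\tilde\Gamma\to\Gamma$ with finite central kernel $\Pi$. The group $\tilde\Gamma$ may be disconnected. A \emph{lift} of $\chi$ is a character $\theta$ of $\tilde\Gamma$ with $N\theta=N\chi$ for some $N>0$.

\begin{df}\label{df:mot}
For a lift $\theta$ of $\chi$ and a $\tilde\Gamma$-variety $Z$ over $X$, we call
$$mC_\theta(Z)=\big(e^\theta\, mC^{\tilde\Gamma}(Z)\big)^\Pi\in \KK^\Gamma(X)$$
a \emph{twisted motivic Chern class of slope $\chi$}. For a closed invariant subset $X'\subset X$, let $\Mot^\Gamma_\chi(X')\subset\KK^\Gamma(X)$ be the span of these classes, over all covers, all lifts and all $Z$ mapping into $X'$. If $T$ is a direct factor of $\Gamma$, we put
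$$\Mot^\Gamma_{\chi,*}(X)=\sum_{\tau\in\X(T)_\Q}\Mot^\Gamma_{\chi+\tau}(X).$$
\end{df}

We say that a triple \emph{has slope $\chi$} if there are rational numbers $a_i\in[0,1]$ and an equivariant isomorphism
\begin{equation}\label{eq:slope}
\cM^{N}\simeq e^{N\chi}\otimes\cO\Big(-\sum Na_iD_i\Big)
\end{equation}
for some sufficiently divisible $N$. Classes of such triples generalize the twisted classes of \cite{KW}.

We need a standard fact. Let $\pi:Y'\to Y$ be a proper map of smooth varieties which is finite \'etale over $Y\setminus D$, and let $D$ and $D'=\pi^{-1}(D)_{red}$ be simple normal crossing divisors. Then $\pi_*\cO(-D')$ is locally free and
\begin{equation}\label{eq:EV}
R\pi_*\big(\Omega^k_{Y'}(\log D')(-D')\big)=\Omega^k_Y(\log D)\otimes\pi_*\cO(-D').
\end{equation}
For cyclic covers this is dual to \cite[lemma 3.22]{EV}. The case of degree one shows that the left side does not depend on the choice of $Y'$. In general the cover is locally toric by Abhyankar's lemma, so we may take $Y'$ toric. Then logarithmic forms are pulled back from $Y$, and $\cO(-D')$ is the canonical sheaf locally over $Y$. So \eqref{eq:EV} follows from the rationality of toric singularities.

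\begin{lem}\label{lem:triple}
\begin{enumerate}
\item If a $\tilde\Gamma$-equivariant triple has slope $\chi$, then $[Y,D,\cM]^\Pi\in\Mot^\Gamma_\chi(p(Y))$.
\item Every class $mC_\theta(Z)$ of slope $\chi$ is a sum of classes of $\Gamma$-equivariant triples of slope $\chi$, for which $p(Y\setminus D)$ lies in the image of $Z$.
\item We have $mC^{\tilde\Gamma}(Z)^\Pi=mC^\Gamma(Z/\Pi)$.
\end{enumerate}
\end{lem}

\begin{proof}
We start with (2). By additivity we may assume that $Z$ is smooth and that all its points have the same stabilizer in $\Pi$. If $\theta$ is nontrivial on this stabilizer, the class is zero. Otherwise choose completions $(Y',D')$ of $Z$ and $(Y,D)$ of $Z/\Pi$, with a map $\pi:Y'\to Y$. By \eqref{eq:EV} the class is $[Y,D,\cM]$ for the line bundle $\cM=(e^\theta\otimes\pi_*\cO(-D'))^\Pi$. At the generic point of $D_i$ it is generated by an eigenfunction of least positive order. Measured on $Y$, this order is a number $a_i\in(0,1]$. Taking $N$-th powers gives \eqref{eq:slope}. For $\theta=0$ we get $\cM=\cO(-D)$, which proves (3).

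Consider (1). If $a_i=0$, then both triples on the right side of \eqref{eq:res} have slope $\chi$. By induction on the dimension we may thus assume that all $a_i$ are positive. Take $N\ge2$ in \eqref{eq:slope}. The group
$$\Gamma'=\{(g,z)\in\tilde\Gamma\times\C^*\mid z^N=(N\chi)(g)\}$$
is a cover of $\Gamma$, and $\theta=z$ lifts $\chi$. The $N$-th power of $\cM'=e^{-\theta}\otimes\cM$ is trivialized on $Y\setminus D$. Let $Z=\operatorname{Spec}\bigoplus_{j=0}^{N-1}\cM'^{\,j}$ be the resulting \'etale cover of $Y\setminus D$. It is a $\Gamma'$-variety. A local generator of $\cM'$ is an eigenfunction on $Z$ of order $a_i\in(0,1]$ along $D_i$. So \eqref{eq:EV} gives $mC_\theta(Z)=[Y,D,\cM]^\Pi$.
\end{proof}

\begin{lem}\label{lem:zero}
The space $\Mot^\Gamma_0(X)$ is spanned by the classes $mC^\Gamma(Z)$.
\end{lem}

\begin{proof}
By the previous proof, it is spanned by eigenspaces of classes $mC^{\Gamma\times\Pi}(Z)$, where $\Pi$ is cyclic of some order $N\ge2$. For a $\Pi$-variety $F$, lemma \ref{lem:triple}(3) gives
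$$mC^\Gamma\big((Z\times F)/\Pi\big)=\big(mC^{\Gamma\times\Pi}(Z)\cdot mC^\Pi(F\to pt)\big)^\Pi .$$
It is therefore enough to find $F$ whose class generates the algebra $R(\Pi)\otimes\Q(y)$. Take the Fermat hypersurface of degree $N$ in $\PP^{N-1}$, with $\Pi$ scaling one coordinate. At $y=0$ its class is $\chi(F,\cO_F)=1\pm e^\psi$, with $\psi$ faithful. So the class takes distinct values at distinct elements of $\Pi$, and it generates.
\end{proof}

\subsection{Affine bundles}
Let $\cV^\Gamma(X)$ be the $\Q(y)$-vector space generated by the $\Gamma$-varieties over $X$, modulo two relations. The first is additivity. The second is $[E]=(-y)^r[Z]$ for every equivariant torsor $E\to Z$ under a vector bundle of rank $r$. Invariant constructible sets have classes in $\cV^\Gamma(X)$, and bijective morphisms preserve these classes.

\begin{lem}
The motivic Chern class factors through $\cV^\Gamma(X)$.
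\end{lem}

\begin{proof}
A torsor of rank $r$ is the complement of a $\PP^{r-1}$-bundle in a $\PP^r$-bundle $\PP(E')$. So it suffices to show that $mC^\Gamma(\PP(E'))=\chi_y(\PP^r)\,mC^\Gamma(Z)$ for smooth $Z$. After blowing up the boundary, the equivariant bundle $E'$ extends to a completion of $Z$. The claim then follows from the projection formula.
\end{proof}

\subsection{Verification of the axioms}
The next lemma is the usual limit argument of \cite{Web,FRW,KW}.

\begin{lem}\label{lem:ord}
Let $(Y,D,\cM)$ be a triple for a diagonalizable group, $\sigma$ a cocharacter and $x\in Y^\sigma$. For $D_i\ni x$ let $w_i$ be the $\sigma$-weight of the normal line of $D_i$ at $x$. Suppose that $\cM_x$ has weight $c-\sum a_iw_i$ with $a_i\in[0,1]$. Then the component of $Y^\sigma$ through $x$ contributes only weights $\ge c$ to $[Y,D,\cM]^\sigma$ in \eqref{eq:loc}.
\end{lem}

\begin{proof}
Let $w'_j$ be the remaining tangent weights at $x$. The inverse of the Euler class starts in weight $\sum\max(w_i,0)+\sum\max(w'_j,0)$. The nonzero weights of $\Omega^1_Y(\log D)_x$ are among the $-w'_j$, so its exterior algebra has weights $\ge-\sum\max(w'_j,0)$. It remains to note that $\max(w_i,0)\ge a_iw_i$.
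\end{proof}

\begin{lem}\label{lem:supp}
Let $\Gamma\subset G$. The class of a $\Gamma$-equivariant triple over $M$ comes from $K'^{\,\Gamma\times\C^*}$ of the part of $\mu_\Gamma^{-1}(0)$ lying over $p(Y)$.
\end{lem}

\begin{proof}
On $Y\times_MT^*M$ the rule $(x,\xi)\mapsto p^*\xi$ defines an invariant section of $h\otimes\Omega^1_Y(\log D)$. The vector fields of the action on $Y$ are logarithmic, so the zero set of this section maps into $\mu_\Gamma^{-1}(0)$. Its Koszul complex has class $\lambda_{1/y}(T_Y(-\log D))$. Tensor this complex with $y^{\dim Y}\omega_Y(D)\otimes\cM$ and push it forward.
\end{proof}

By lemma \ref{lem:triple}(2), these two lemmas give
\begin{equation}\label{eq:easy}
\Mot^G_{s,*}(M)\subset\cW_s(M).
\end{equation}

\section{Comparison with the motivic Chern classes}\label{s:comp}

Fix $s\in\X(G_0)_\Q$. Our main result is the following.

\begin{thm}\label{thm:main}
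We have $\cW_s(M)=\Mot^G_{s,*}(M)$.
\end{thm}

For trivial $T$ this theorem and lemma \ref{lem:zero} give theorem A.

We deduce it from a description of the whole space $\cK(M)$. Choose a rational $W$-invariant scalar product on $\X(A_0)_\Q$. Extend it by zero on $\X(T)_\Q$ to a semidefinite form on $\X(A)_\Q$. For $\chi\in\X(A)_\Q$ put
$$\delta(\chi)=(\chi-s,\chi-s).$$
Let $\sigma_\chi$ be a cocharacter of $A_0$ such that, for some $c>0$,
\begin{equation}\label{eq:sigma}
\la\psi,\sigma_\chi\ra=-c\,(\psi,\chi-s)\qquad\text{for all }\psi .
\end{equation}
Let $L_\chi$ be its centralizer and $M^\chi$ its fixed locus. Then $\chi$ is a rational character of $L_\chi$. We write $\Ind_\chi$ for $\Ind_{\sigma_\chi}$. In particular, $\Ind_s$ is the identity. We call $\chi$ antidominant if $\la\chi,\alpha^\vee\ra\le0$ for all positive roots $\alpha$. In this case $B$ lies in the attracting parabolic subgroup of $\sigma_\chi$.

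\begin{thm}\label{thm:dec}
The maps $\Ind_\chi$, for antidominant $\chi\in\X(A_0)_\Q$, give an isomorphism
$$\bigoplus_{\chi}\Mot^{L_\chi}_{\chi,*}(M^\chi)\;\xrightarrow{\ \sim\ }\;\cK(M).$$
\end{thm}

Denote by $\cH\subset\KK^G(M)$ the image of the direct sum. For every $\chi\in\X(A)_\Q$ put
$$\cE_\chi=\Ind_B^G\Mot^B_\chi(M).$$
The proofs use two lemmas and the following proposition, which is proved in section \ref{s:slope}.

\begin{pro}\label{pro:EH}
We have $\cE_\chi\subset\cH$ for every $\chi\in\X(A)_\Q$.
\end{pro}

\begin{lem}\label{lem:span}
We have $\cK(M)\subset\sum_{\chi\in\X(A)}\cE_\chi$.
\end{lem}

\begin{proof}
For an invariant subset $S\subset M$ let $\Lambda_S$ be the part of $\mu_B^{-1}(0)$ over $S$. We claim that, for every closed $B$-invariant $M'\subset M$, each class $\tilde a\in K'^{\,B\times\C^*}(\Lambda_{M'})$ maps into $\sum_{\chi\in\X(A)}\Mot^B_\chi(M)$. Since $\mu_G^{-1}(0)\subset\mu_B^{-1}(0)$, the lemma then follows from \eqref{eq:indres}.

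We use Noetherian induction on $M'$. Let $S\subset M'$ be a smooth irreducible invariant open subset on which the orbits have constant codimension $c$. Then $\Lambda_S$ is a vector bundle over $S$, and it contains the conormal bundle $\nu^*_S$. The quotient $\Lambda_S/\nu_S^*\subset T^*S$ is the annihilator of the orbit directions. By Rosenlicht's theorem \cite{Ros}, after shrinking $S$ it is framed by differentials of invariant functions. Hence
$$[\cO_{\nu_S^*}]=(1+y^{-1})^c\quad\text{in }K^{B\times\C^*}(\Lambda_S)=K^B(S)[y^{\pm1}].$$

Every equivariant coherent sheaf on $S$ extends to the affine variety $M'$. There it is generated by a finite dimensional $B$-module of sections, which has an invariant full flag. Therefore any given class in $K^B(S)$ becomes a combination of characters after shrinking $S$, and a line bundle becomes a character. We apply this to $\tilde a_{|\Lambda_S}$ and to $\omega_S$.

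Lemma \ref{lem:supp}, applied to a completion of $S$, lifts $mC^B(S\to M)$ to a class $\tilde m$ on $\Lambda_{M'}$. Its restriction to $\Lambda_S$ is $y^{\dim S}\omega_S\otimes[\cO_{\nu^*_S}]$. This is a character times a nonzero element of $\Q(y)$. So there is $\rho\in R(A)\otimes\Q(y)$ such that $\tilde a-\rho\tilde m$ vanishes on $\Lambda_S$. This difference comes from $\Lambda_{M'\setminus S}$, and the induction applies to it. Finally, $e^\chi mC^B(S)\in\Mot^B_\chi(M)$ for every $\chi\in\X(A)$.
\end{proof}

\begin{lem}\label{lem:lead}
Let $\chi\in\X(A_0)_\Q$ and $b\in\Mot^{L_\chi}_{\chi,*}(M^\chi)$. Put $a=\Ind_\chi b$.
\begin{enumerate}
\item The class $a$ lies in $\cK(M)$.
\item For every cocharacter $\sigma$ of $A_0$ we have $\ord_\sigma a\ge\min_{w\in W}\la w\chi,\sigma\ra$.
\item For $\sigma=\sigma_\chi$, the part of $a^\sigma$ of weight $\la\chi,\sigma\ra$ is $(-y)^{n^+}b$.
\end{enumerate}
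\end{lem}

\begin{proof}
We may assume that $b$ is the class of an $L_\chi$-equivariant triple $(Y_0,D_0,\cM_0)$ of slope $\chi+\tau$. Let $P$ and $M^+$ be the attracting subgroup and the attracting set of $\sigma_\chi$. Then $a$ is the class of the induced triple on
$$Y=G\times_P(Y_0\times_{M^\chi}M^+).$$
So (1) follows from lemma \ref{lem:supp}. The induced line bundle satisfies \eqref{eq:slope}, with $e^{N\chi}$ replaced by the pullback of the homogeneous bundle $G\times_Pe^{N(\chi+\tau)}$. At a $\sigma$-fixed point of $G/P$ that bundle has weight $N\la w\chi,\sigma\ra$ for some $w\in W$. Lemma \ref{lem:ord} gives (2).

Let $\sigma=\sigma_\chi$. By \eqref{eq:sigma} we have $\la w\chi,\sigma\ra>\la\chi,\sigma\ra$ unless $w\chi=\chi$. So only the fixed points over the base point of $G/P$ contribute in weight $\la\chi,\sigma\ra$. Their total contribution is
$$b\cdot\frac{\lambda_y((\mathfrak g/\mathfrak p)^*)}{\lambda_{-1}((\mathfrak g/\mathfrak p)^*)}\cdot\frac{\lambda_y((\nu^+)^*)}{\lambda_{-1}((\nu^+)^*)},$$
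where $\nu^+$ is the normal bundle of $M^\chi$ in $M^+$. The weights of $(\mathfrak g/\mathfrak p)^*$ are positive and those of $(\nu^+)^*$ are negative. Hence the two fractions start with $1$ and $(-y)^{n^+}$. Lemma \ref{lem:ord}, applied over $M^\chi$ to $\pm\sigma$, shows that $b$ has pure weight $\la\chi,\sigma\ra$. This proves (3).
\end{proof}

\begin{proof}[Proof of theorems \ref{thm:main} and \ref{thm:dec}]
Lemma \ref{lem:span}, proposition \ref{pro:EH} and lemma \ref{lem:lead}(1) give $\cH=\cK(M)$.

Consider a finite sum $a=\sum\Ind_\chi b_\chi$ over antidominant $\chi\in\X(A_0)_\Q$, and suppose that $b_\chi\ne0$ for some $\chi\ne s$. Choose such a $\chi$ with $\delta(\chi)$ maximal and put $\sigma=\sigma_\chi$. Let $\chi'\ne\chi$ be another index with $b_{\chi'}\ne0$. For every $w\in W$ we have $w\chi'\ne\chi$ and $\delta(w\chi')\le\delta(\chi)$. Hence $(w\chi'-s,\chi-s)<\delta(\chi)$, which means that $\la w\chi',\sigma\ra>\la\chi,\sigma\ra$. By lemma \ref{lem:lead}, the part of $a^\sigma$ of weight $\la\chi,\sigma\ra$ is $(-y)^{n^+}b_\chi\neq0$. Since $\la\chi,\sigma\ra<\la s,\sigma\ra$, the class $a$ violates {\bf b)}.

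Thus, if $a$ satisfies {\bf b)}, then $b_\chi=0$ for all $\chi\ne s$ and $a=b_s$. Together with \eqref{eq:easy} this proves theorem \ref{thm:main}. The case $a=0$ gives the injectivity in theorem \ref{thm:dec}.
\end{proof}

\section{Changing the slope}\label{s:slope}

In this section we prove proposition \ref{pro:EH}. By lemma \ref{lem:strat} there are closed $B$-invariant subsets $\varnothing=M_0\subset M_1\subset\dots\subset M_k=M$ and subtori $H_j\subset A$ such that the strata $S_j=M_j\setminus M_{j-1}$ have two properties:
\begin{itemize}
\item $S_j=B\cdot S_j^{H_j}$;
\item every rational character vanishing on $H_j$ has a positive multiple which is the weight of an invertible $B$-semi-invariant function on $S_j$.
\end{itemize}
If $f$ is a semi-invariant rational function of weight $\psi$ on a smooth variety, then multiplication by $f$ gives an isomorphism $e^\psi\otimes\cO\simeq\cO(-\operatorname{div}f)$.

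\subsection{Walls}
Choose a basis of the cocharacter lattice of each $H_j$. The \emph{walls} are the hyperplanes $\la\chi,\sigma\ra=n$ in $\X(A)_\Q$, where $\sigma$ is one of the chosen cocharacters and $n\in\Z$. They form a locally finite arrangement which is invariant under translation by $\X(A)$. A \emph{facet} is a maximal set of points having the same position with respect to every wall.

\begin{lem}\label{lem:van}
Suppose that $\la\chi,\sigma\ra\notin\Z$ for some cocharacter $\sigma$ of $H_j$. Let $\theta$ lift $\chi$ to a cover $\tilde B$. Then $mC_\theta(Z)=0$ for every $\tilde B$-variety $Z$ over $S_j$.
\end{lem}

\begin{proof}
We have $S_j=B\cdot S_j^\sigma$. By lemma \ref{lem:tower} we may assume that $Z=\tilde B\times_{\tilde C}Z_0$, where $C\subset B$ is the centralizer of $\sigma$ and $Z_0$ maps to $M^\sigma$. Lift a multiple $N\sigma$ to a cocharacter $\tilde\sigma$ of $\tilde C$. It is central. Put $\zeta=e^{2\pi i/N}$ and $g=\tilde\sigma(\zeta)\in\Pi$. Then $\theta(g)=e^{2\pi i\la\chi,\sigma\ra}\neq1$.

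An additional torus $\C^*$ acts on $Z$ by $t[b,z]=[b,\tilde\sigma(t)z]$. It commutes with $\tilde B$ and preserves the fibres of $Z\to M$. Lemma \ref{lem:ord}, applied to this torus with both orientations, shows that $mC^{\tilde B\times\C^*}(Z)$ has weight zero for it. The element $(g,\zeta^{-1})$ acts trivially on $Z$. Hence $g$ acts trivially on $mC^{\tilde B}(Z)$, and $e^\theta mC^{\tilde B}(Z)$ has no $\Pi$-invariant part.
\end{proof}

\begin{pro}\label{pro:wall}
If $\chi'$ lies in the closure of the facet of $\chi$, then $\Mot^B_\chi(M)\subset\Mot^B_{\chi'}(M)$.
\end{pro}

\begin{proof}
We prove the same inclusion for $M_j$, for all such pairs, by induction on $j$. By additivity it is enough to consider a variety $Z$ over $S_j$. By lemma \ref{lem:van} we may assume that $\chi$ is integral on $H_j$. Then $\chi$ and $\chi'$ lie on the same walls attached to $H_j$, so $\chi'-\chi$ vanishes on $H_j$.

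By lemma \ref{lem:triple}(2) we have to treat a $B$-equivariant triple $(Y,D,\cM)$ of slope $\chi$ with $p(Y\setminus D)\subset S_j$. Pulling back a semi-invariant unit from $S_j$, we find a $\Q$-divisor $\sum m_iD_i$ with
$$\cO\Big(\sum Nm_iD_i\Big)\simeq e^{N(\chi'-\chi)}\otimes\cO .$$
Moreover, $p(D_i)\subset M_{j-1}$ whenever $m_i\neq0$.

Put $\chi_t=\chi+t(\chi'-\chi)$. For integers $k_i$, the triple $(Y,D,\cM(\sum k_iD_i))$ has slope $\chi_t$ provided that $a_i+tm_i-k_i\in[0,1]$ for all $i$. Start with $t=0$ and $k_i=0$, and increase $t$ to $1$. We can maintain these inequalities by finitely many changes $k_i\mapsto k_i\pm1$. Each change has $m_i\ne0$ and is made at a rational time $t$ at which both values of $k_i$ are allowed.

By \eqref{eq:res} and lemma \ref{lem:triple}(1), such a change alters the class by an element of $\Mot^B_{\chi_t}(M_{j-1})$. Either $\chi_t=\chi'$, or $\chi_t$ lies in the facet of $\chi$. By induction the element lies in $\Mot^B_{\chi'}(M_{j-1})$. The final triple has slope $\chi'$.
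\end{proof}

\subsection{Reflections}
The next computation is a form of the twisted Demazure--Lusztig recursion.

\begin{pro}\label{pro:refl}
Let $\alpha$ be a simple root with $n=\la\chi,\alpha^\vee\ra>0$. Then
$$\cE_\chi\subset\cE_{s_\alpha\chi}+\sum_{\delta(\chi')<\delta(\chi)}\cE_{\chi'}.$$
\end{pro}

\begin{proof}
Let $\gamma=[Y,D,\cM]$ be the class of a $B$-equivariant triple of slope $\chi$. Let $P_\alpha$ be the minimal parabolic subgroup, and let $(Y',D',\cM')$ be the induced triple on $Y'=P_\alpha\times_BY$. Its class is $\Ind_B^{P_\alpha}\gamma$. We regard $Y$ as the fibre of $Y'$ over the base point $o\in P_\alpha/B$. It is a $B$-invariant divisor with normal bundle $e^{-\alpha}$.

Comparing weights at the two fixed points of $P_\alpha/B$ gives a $B$-equivariant isomorphism
$$P_\alpha\times_Be^{N\chi}\simeq e^{Ns_\alpha\chi}\otimes\cO(-Nn\cdot o).$$
So for $l=\lceil n\rceil-1$ the triple $(Y',D'+Y,\cM'(lY))$ has slope $s_\alpha\chi$. Call its class $\gamma'$. By \eqref{eq:restr} and \eqref{eq:res},
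$$\gamma'=\Ind_B^{P_\alpha}\gamma-\gamma+(1+y)\sum_{j=0}^le^{-j\alpha}\gamma .$$
Apply $\Ind_B^G$, and use \eqref{eq:indres} with $\chi_y(\PP^1)=1-y$. We obtain
$$\Ind_B^G\gamma'=\Ind_B^G\gamma+(1+y)\sum_{j=1}^l\Ind_B^G(e^{-j\alpha}\gamma).$$
The class $e^{-j\alpha}\gamma$ has slope $\chi-j\alpha$. For $0<j<n$ this point lies strictly between $\chi$ and $s_\alpha\chi$, so $\delta(\chi-j\alpha)<\delta(\chi)$.
\end{proof}

\subsection{Reduction to the fixed locus}

\begin{pro}\label{pro:key}
Let $\chi\in\X(A)_\Q$ be antidominant. Then
$$\cE_\chi\subset\Ind_\chi\Mot^{L_\chi}_\chi(M^\chi)+\sum_{\delta(\chi')<\delta(\chi)}\cE_{\chi'}.$$
\end{pro}

\begin{proof}
Put $\sigma=\sigma_\chi$ and $L=L_\chi$. We have $B=C\ltimes U^+$, where $C=B\cap L$ and $\sigma$ contracts $U^+$. Let $u=\dim U^+$. Fix a cover $\tilde B$ with a lift $\theta$ of $\chi$, and let $\tilde C$ be the preimage of $C$. Replacing $\sigma$ by a multiple, we lift it to $\tilde C$. We write $\equiv$ for equality modulo $\sum_{\delta(\chi')<\delta(\chi)}\Mot^B_{\chi'}(M)$.

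Define linear maps
$$R:\cV^{\tilde B}(M)\to\cV^{\tilde C}(M^\sigma),\qquad I,E:\cV^{\tilde C}(M^\sigma)\to\cV^{\tilde B}(M)$$
by the formulas
$$R[Z]=[Z\times_MM^+\xrightarrow{\ \ell\ }M^\sigma],\qquad I[Z_0]=[\tilde B\times_{\tilde C}Z_0],\qquad E[Z_0]=[Z_0\times_{M^\sigma}M^+].$$
In the last one $U^+$ acts trivially on $Z_0$. As a $\tilde C$-variety, $\tilde B\times_{\tilde C}Z_0=U^+\times Z_0$ is a vector bundle over $Z_0$. Together with section \ref{ss:BB} this gives
\begin{equation}\label{eq:RI}
RI=(-y)^u,\qquad RE=(-y)^{n^+}.
\end{equation}
We claim that for every $z\in\cV^{\tilde B}(M)$
\begin{equation}\label{eq:claim}
mC_\theta(z)\equiv(-y)^{-u}\,mC_\theta(IRz).
\end{equation}

Assume the claim for the moment. Put $z_0=(-y)^{-n^+}Rz$. By \eqref{eq:RI} we have $Rz=REz_0$, so
$$mC_\theta(z)\equiv mC_\theta(Ez_0)=i_*\big(\lambda_y(\Omega^1_\ell)\otimes\ell^*b\big),\qquad b=mC_\theta(z_0)\in\Mot^C_\chi(M^\sigma).$$
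By transitivity of induction, $\Ind_B^G$ of the right side equals $\Ind_\chi(\Ind_C^Lb)$. Since $\chi$ extends to $L$, a $C$-equivariant triple of slope $\chi$ induces an $L$-equivariant triple of slope $\chi$. So $\Ind_C^Lb\in\Mot^L_\chi(M^\sigma)$, and the proposition follows.

We now prove \eqref{eq:claim} for classes over $M_j$, by induction on $j$. By additivity it is enough to treat a smooth variety $Z$ over $S_j$. There are two cases.

\emph{Case 1: $\sigma$ is a cocharacter of $H_j$.} Then $S_j=B\cdot S_j^\sigma$, and $[Z]$ lies in the image of $I$ by lemma \ref{lem:tower}. So $IR[Z]=(-y)^u[Z]$ by \eqref{eq:RI}.

\emph{Case 2: $\sigma$ is not a cocharacter of $H_j$.} Then there is a semi-invariant unit $f$ on $S_j$ whose weight $\psi$ satisfies $\la\psi,\sigma\ra>0$. By \eqref{eq:sigma} we have $\delta(\chi+\varepsilon\psi)<\delta(\chi)$ for small rational $\varepsilon>0$. Choose a completion $(Y,D)$ of $Z$ over $M$. Write $-\operatorname{div}f=\sum m_iD_i$ and $J=\{i\mid m_i>0\}$, and put
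$$\cM=e^\theta\otimes\cO\Big(-\sum_{i\notin J}D_i\Big).$$
For small $\varepsilon$ the triple $(Y,D,\cM)$ has slope $\chi+\varepsilon\psi$. Its coefficients are $\varepsilon m_i$ for $i\in J$ and $1+\varepsilon m_i$ for $i\notin J$. By lemma \ref{lem:triple}(1) we get $[Y,D,\cM]^\Pi\equiv0$.

Removing the divisors one at a time by \eqref{eq:res} and \eqref{eq:restr}, we find $[Y,D,\cM]^\Pi=mC_\theta(z)$, where
$$z=\sum_{J'}(-1)^{|J'\setminus J|}\,y^{|J'\cap J|}\,[D_{J'}],\qquad D_{J'}=\bigcap_{i\in J'}D_i .$$
The sum runs over all sets $J'$ of indices. As a constructible function on $Y$, the element $z$ equals $1$ on $Z$ and vanishes on $D_i$ for $i\notin J$. So $z-[Z]$ is supported on the poles of $f$, which lie over $M_{j-1}$. By induction $z-[Z]$ satisfies \eqref{eq:claim}. Since $mC_\theta(z)\equiv0$, it remains to prove that
$$Rz=0 .$$

The map $Y\to M$ is proper, so the preimage of $M^+$ in $D_{J'}$ is $D_{J'}^+$. By section \ref{ss:BB}, the class $R[D_{J'}]$ is that of the constructible function $(-y)^{n^+}$ on $D_{J'}^\sigma$, with $n^+$ computed in $D_{J'}$.

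Let $x\in Y^\sigma$, and for $D_i\ni x$ let $w_i$ be the normal weight of $D_i$ at $x$. Put $v_i=(-y)^{-1}$ if $w_i>0$ and $v_i=1$ otherwise. Summing over $J'$, we see that $Rz$ is the class of the function on $Y^\sigma$ whose value at $x$ is
$$(-y)^{n^+(x)}\prod_{D_i\ni x,\ i\notin J}(1-v_i)\prod_{D_i\ni x,\ i\in J}(1+yv_i).$$
Here $n^+(x)$ is computed in $Y$. The isomorphism $\cO(\sum m_iD_i)\simeq e^\psi\otimes\cO$ gives
$$\sum_{D_i\ni x}m_iw_i=\la\psi,\sigma\ra>0 .$$
Hence $m_iw_i>0$ for some $D_i\ni x$. If $m_i$ and $w_i$ are positive, then $i\in J$ and $1+yv_i=0$. If they are negative, then $i\notin J$ and $1-v_i=0$. So the function vanishes identically.
\end{proof}

\begin{proof}[Proof of proposition \ref{pro:EH}]
Let $r(\chi)$ be the minimum of $\delta$ on the closure of the facet of $\chi$. This closure is a rational polyhedron, so the minimum is attained at a rational point. The sublevel sets of $\delta$ are bounded modulo $\X(T)$, and the arrangement is periodic and locally finite. Hence $r$ takes finitely many values below any bound, and we may use induction on $r(\chi)$.

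Let $\chi_1$ be a rational point at which the minimum is attained. By proposition \ref{pro:wall} we have $\cE_\chi\subset\cE_{\chi_1}$. If $\delta(\chi')<\delta(\chi_1)$, then $r(\chi')<r(\chi)$, so $\cE_{\chi'}\subset\cH$ by induction. Repeated use of proposition \ref{pro:refl} now gives $\cE_{\chi_1}\subset\cE_{\chi_2}+\cH$, where $\chi_2$ is the antidominant element of $W\chi_1$. Finally, $\cE_{\chi_2}\subset\cH$ by proposition \ref{pro:key}.
\end{proof}

\section{Slope subalgebras}

Let $Q$ be a finite quiver with vertex set $Q_0$. Loops and multiple arrows are allowed. For $d\in\N^{Q_0}$ put
$$V_d=\bigoplus_{e:i\to j}\operatorname{Hom}(\C^{d_i},\C^{d_j}),\qquad G_d=\prod_iGL_{d_i}.$$
Let a torus $T$ act on the summand of an arrow $e$ by a character $t_e^{-1}$. Then $\KK^{G_d\times T}(V_d)$ is the ring of symmetric Laurent polynomials in variables $z_{i,1},\dots,z_{i,d_i}$, with coefficients in $R(T)\otimes\Q(y)$.

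Let $\sigma$ have weight $1$ on $\C^{d}$ and weight $0$ on $\C^{d'}$. The operator \eqref{eq:hall} is the shuffle product
$$a*a'=\sum_{\text{shuffles}}a(z)\,a'(z')\prod_{i,j,k,l}\zeta_{ij}(z_{i,k}/z'_{j,l}),$$
where
$$\zeta_{ij}(x)=\Big(\frac{1+yx}{1-x}\Big)^{\delta_{ij}}\prod_{e:i\to j}(1-t_ex)\prod_{e:j\to i}\Big(1+\frac{yt_e}{x}\Big).$$

By remark \ref{rem:ax}, the space $\cA=\bigoplus_d\cK(V_d)$ is the image of the preprojective $K$-theoretic Hall algebra. Suppose for a moment that the $t_e$ are independent, and extend scalars to the fraction field. Then the Hall algebra is isomorphic to this image \cite{VV}. The image is the shuffle algebra defined by wheel conditions in \cite{Neg1}, with $q=-y^{-1}$ and with $\zeta_{ij}$ rescaled by monomials in the $t_e$. We do not use these two facts, and we allow any $T$.

\begin{df}[after \cite{Neg2}]
Let $m\in\Q^{Q_0}$. The \emph{slope subalgebra} $\cB_m$ is spanned by the classes $a\in\cK(V_d)$ with the following properties. The class $a$ is homogeneous of total degree $m\cdot d$. For every $0\le k\le d$, its degree in the variables $z_{i,1},\dots,z_{i,k_i}$, $i\in Q_0$, is at most
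$$m\cdot k+\sum_{e:i\to j}k_i(d_j-k_j).$$
\end{df}

We identify $m$ with the rational character $\sum m_i\det_i$ of $G_d$. The motivic Hall algebra \cite{Joy}, in its representable form, is the sum over $d$ of the Grothendieck groups of $G_d$-varieties over $V_d$. Its product is
$$[Z]*[Z']=\big[G_{d+d'}\times_P\big((Z\times Z')\times_{V_{d+d'}^\sigma}V_{d+d'}^+\big)\big].$$
Here is the precise form of theorem B.

\begin{thm}
For every $Q$, $T$ and $m$ we have
$$\cB_m=\bigoplus_d\Mot^{G_d\times T}_{m,*}(V_d).$$
For trivial $T$, the motivic Chern class is a surjective homomorphism from the motivic Hall algebra, tensored with $\Q(y)$, onto $\cB_0$.
\end{thm}

\begin{proof}
For a cocharacter $\sigma$ of the diagonal torus, let $\eta_\sigma$ be the sum of its positive weights on $V_d$. Condition {\bf b)} says that all monomials of $a$ have weight at least $\la m,\sigma\ra-\eta_\sigma$.

For the scalar cocharacters this is the homogeneity of $a$. For a cocharacter with weight $-1$ on a set of variables and $0$ on the others, it is the degree bound in the definition. Every cocharacter is the sum of a scalar one and of cocharacters of the second kind attached to nested sets. The function $\eta$ is additive on such a sum, because the weights of $V_d$ are differences of coordinates. Hence $\cB_m=\bigoplus_d\cW_m(V_d)$, and the first claim is theorem \ref{thm:main}.

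For smooth $Z$ and $Z'$, proper over $V_d$ and $V_{d'}$, the equality $mC([Z]*[Z'])=mC(Z)*mC(Z')$ follows directly from \eqref{eq:hall}. Such varieties generate the Grothendieck groups, so $mC$ is a homomorphism. It is surjective by the first claim and lemma \ref{lem:zero}.
\end{proof}

\section{Example: the Jordan quiver}

Let $Q$ have one vertex and one loop, with parameter $t$. Take $d=2$ and $m=\frac12$, so that $V_d=\mathfrak{gl}_2$. A class in $\cW_{1/2}(V_d)$ has total degree $1$ and degree at most $\frac32$ in $z_1$. It is therefore a multiple of $z_1+z_2$.

Let $\mathfrak n$ be the line of strictly upper triangular matrices. Its coordinate has weight $tz_2/z_1$, and
$$z_2^2=\frac{z_1z_2}{t}\cdot\frac{tz_2}{z_1}.$$
Hence the triple $(\mathfrak n,\{0\},z_2\otimes\cO)$ has slope $(z_1z_2/t)^{1/2}$, with coefficient $a=\frac12$. Inducing it gives a triple on the Springer resolution, which represents the double cover of the regular nilpotent orbit. Its class is
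\begin{multline*}
(1+y)(1-t)^2\sum_{z_1\leftrightarrow z_2}z_2\,\frac{(1-tz_1/z_2)(1+yz_1/z_2)}{1-z_1/z_2}\\
=(1+y)(1-t)^2(1+yt)(z_1+z_2).
\end{multline*}
So over $\Q(y,t)$ this part of $\cB_{1/2}$ is spanned by the class of the cuspidal local system.

For trivial $T$ the class is zero, and so is $\cW_{1/2}(V_d)$. Indeed, a regular diagonal matrix and a root vector form a point outside $\mu^{-1}(0)$. Restricting to its stabilizer shows that every class in $\cK(V_d)$ vanishes at $z_1=-yz_2$.

\appendix
\section{Actions of solvable groups}

Let $U$ be the unipotent radical of $B$.

\begin{lem}\label{lem:strat}
Every irreducible $B$-variety has a dense invariant open subset $S$ for which there is a subtorus $H\subset A$ with the following properties. We have $S=B\cdot S^H$. Every rational character vanishing on $H$ has a positive multiple which is the weight of a semi-invariant unit on $S$.
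\end{lem}

\begin{proof}
By \cite{Ros} we may shrink the variety so that a geometric quotient $S\to S/U$ exists. The torus $A$ acts on $S/U$. Let $H'$ be the kernel of this action and $H$ its identity component. Shrinking again, we may assume that $S/U$ is a product of $A/H'$ and a variety with trivial action. The characters of $A/H'$ give the required units.

The stabilizer in $B$ of a point $x\in S$ projects onto $H'$. A maximal torus of this stabilizer is conjugate in $B$ to a subtorus of $A$, which must then be $H$. So the orbit of $x$ meets $S^H$.
\end{proof}

\begin{lem}\label{lem:tower}
Let $\sigma$ be a cocharacter of $A$ with centralizer $C\subset B$, and let $S\subset M$ be a subvariety with $S=B\cdot S^\sigma$. Let $\tilde B$ be a cover of $B$ and $Z$ a $\tilde B$-variety over $S$. Then in $\cV^{\tilde B}(M)$ the class $[Z]$ is a linear combination of classes $[\tilde B\times_{\tilde C}Z_0]$, where the $Z_0$ are $\tilde C$-varieties over $M^\sigma$.
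\end{lem}

\begin{proof}
Consider the surjection $B\times_CS^\sigma\to S$. We first show that its fibre over $x\in S^\sigma$ is a single orbit of the stabilizer $U_x$. Suppose that $b^{-1}x\in S^\sigma$. Then $\sigma$ and $b\sigma b^{-1}$ are cocharacters of the solvable group $B_x$ with the same projection to $A$. So they are conjugate by an element of $U_x$, and $b\in U_xC$.

Choose subgroups $U=U_0\supset U_1\supset\dots\supset U_r=1$, normal in $B$, with one dimensional quotients, and put $C_j=CU_j$. Each map $B/C_{j+1}\to B/C_j$ is an isomorphism or an equivariant bundle of affine lines. Let $S^{(j)}$ be the image of $B\times_CS^\sigma$ in $B/C_j\times S$. We obtain a tower of invariant constructible sets
$$B\times_CS^\sigma=S^{(r)}\to\dots\to S^{(0)}=S .$$

By the first paragraph, a fibre of $S^{(j+1)}\to S^{(j)}$ is an orbit of a unipotent group in a point or in an affine line. So it is a point or the whole line. The group $U_x$ is transitive on the fibre of $S^{(j)}$ over $x$, so the alternative depends only on the image point in $S$.

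Decompose $S$ into invariant subvarieties over which all these alternatives are constant. We may assume that $Z$ lies over one of them. Pulled back to $Z$, each step of the tower is a bijection or a bundle of affine lines. Hence $[\tilde B\times_{\tilde C}Z_0]=(-y)^k[Z]$ for some $k$, where $Z_0$ is the preimage of $S^\sigma$ in $Z$.
\end{proof}

\end{document}
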